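\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{parskip}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}

\newcommand\hilbtwo{X^{[2]}}
\newcommand\hilbthree{X^{[3]}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\cO{\mathcal{O}}
\newcommand\cI{\mathcal{I}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\tangent{\mathrm{T}}
\newcommand\id{\mathrm{id}}
\newcommand\exterior[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
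\DeclareMathOperator\HHHH{HH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sheafExt{\mathcal{E}xt}
\DeclareMathOperator\RsheafHom{\mathbf{R}\mathcal{H}om}

\title{Hilbert squares: fully faithfulness from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $X$ be a smooth projective variety of dimension at least~2 whose structure sheaf is exceptional. Belmans, Fu and Raedschelders proved that the universal ideal sheaf embeds $\Db(X)$ into the derived category of the Hilbert square of~$X$. We give a one-page proof, in which a short exact sequence comparing the universal ideal with the ideal of the diagonal replaces all convolutions of kernels. The same sequence gives their results on Hochschild cohomology and on the cohomology of the tangent bundle. The proof of fully faithfulness also carries over to Hilbert cubes.
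\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}
The Hilbert scheme $X^{[n]}$ of $n$ points on a smooth projective variety~$X$ comes with a universal ideal sheaf $\cI$ on $X\times X^{[n]}$, and one can ask when the Fourier--Mukai functor $\Phi_{\cI}$ is fully faithful. Suppose that $\cO_X$ is \emph{exceptional}, meaning that $\HH^\bullet(X,\cO_X)$ is the ground field in degree~0. For surfaces and $n\geq 2$, fully faithfulness was proved by Krug--Sosna \cite[theorem~1.2]{KS} using the derived McKay correspondence. For two points in any dimension it is the main theorem of Belmans--Fu--Raedschelders \cite[theorem~A]{BFR}, and our purpose is to simplify its proof.

\begin{alphatheorem}[Belmans--Fu--Raedschelders]
  \label{theorem:A}
  If $X$ is a smooth projective variety with $\dim X\geq 2$ and $\cO_X$ exceptional, then the functor $\Phi_{\cI}\colon\Db(X)\to\Db(\hilbtwo)$ is fully faithful.
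\end{alphatheorem}

The earlier proofs share a pattern, which is also that of Addington's calculation for K3 surfaces \cite[\S2]{Addington}. The functor $F=\Phi_{\cI}$ sits in a triangle $F\to F'\to F''$, where the kernels of $F'$ and $F''$ are the structure sheaves of the product and of the universal subscheme. One composes these functors with their right adjoints, and then identifies the morphisms between the results in order to cancel the unwanted terms. In \cite{BFR} this is done by convolving kernels on $X\times\hilbtwo\times X$. A second route, indicated in \cite[remark~5]{BK}, starts from the analogous theorem for the quotient stack $[X^2/\mathfrak{S}_2]$ \cite[proposition~5.6]{KS}, whose derived category embeds into $\Db(\hilbtwo)$ by \cite[theorem~4.1]{KPS}.

We compare two points with one point instead. The universal ideal of $X^{[1]}=X$ is the ideal $\cI_\Delta$ of the diagonal. Pulled back to the family of ordered pairs $\Bl_\Delta(X\times X)$, the ideals $\cI$ and $\cI_\Delta$ differ by a line bundle on the graph of a projection to~$X$. This line bundle contributes $\Hom(A,B)$ to $\Hom(FA,FB)$. The ideal $\cI_\Delta$ contributes nothing, by the K\"unneth formula, so there are no terms to cancel. The exact sequence expressing this comparison is the first case of a well-known one on nested Hilbert schemes, see Ellingsrud--Str{\o}mme \cite{ES} and Ellingsrud--G\"ottsche--Lehn \cite[sequence~(5)]{EGL}. Our contribution is the way it is used.

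Restricting the same sequence to the graph gives the other two main results of \cite{BFR}. A precise form of the first is Theorem~\ref{theorem:spectral-sequence}.

\begin{alphatheorem}[Belmans--Fu--Raedschelders]
  \label{theorem:B}
  Let $X$ be as in Theorem~\ref{theorem:A}, and write $p\colon X\times\hilbtwo\to\hilbtwo$ for the projection. All differentials vanish in the spectral sequence
  \begin{equation}
    \label{equation:spectral-sequence}
    \mathrm{E}_2^{i,j}=\HH^i(\hilbtwo,\sheafExt_p^j(\cI,\cI))\Rightarrow\Ext^{i+j}_{X\times\hilbtwo}(\cI,\cI).
  \end{equation}
  Its filtered abutment is isomorphic to $\HHHH^\bullet(X)$ with the Hochschild--Kostant--Rosenberg filtration, the last two steps of which are merged.
\end{alphatheorem}

\begin{alphatheorem}[Belmans--Fu--Raedschelders]
  \label{theorem:C}
  If in addition $\dim X\geq 3$, then $\HH^i(X,\tangent_X)\cong\HH^i(\hilbtwo,\tangent_{\hilbtwo})$ for every~$i$.
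\end{alphatheorem}

Since our proof of Theorem~\ref{theorem:A} passes from one point to two, it can be repeated to pass from two points to three. Analogues for Hilbert cubes were anticipated in the introduction of \cite{BFR}. For $\dim X\geq 3$ we know of no earlier proof of the fullness in the following statement; the faithfulness is due to Krug--Rennemo \cite{KR}.

\begin{alphatheorem}
  \label{theorem:D}
  For $X$ as in Theorem~\ref{theorem:A}, the universal ideal sheaf on $X\times\hilbthree$ induces a fully faithful functor $\Db(X)\to\Db(\hilbthree)$.
\end{alphatheorem}

Section~\ref{section:preliminaries} collects standard facts. Theorem~\ref{theorem:A} is proved in Section~\ref{section:fully-faithful}, which depends only on Section~\ref{subsection:hilbert-squares}. Theorems~\ref{theorem:B}, \ref{theorem:C} and~\ref{theorem:D} are proved in Sections~\ref{section:relative-ext}, \ref{section:deformations} and~\ref{section:cubes} respectively.

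\section{Preliminaries}
\label{section:preliminaries}

\paragraph{Conventions}
As in \cite{BFR}, the ground field $k$ is algebraically closed of characteristic~0. We fix a smooth projective variety $X$ of dimension $d\geq 2$ with $\cO_X$ exceptional. Pullbacks, pushforwards and tensor products are derived, and $\HH^\bullet$ denotes hypercohomology. A kernel $\mathcal{K}$ on $X\times Y$ defines the functor $\Phi_{\mathcal{K}}=p_{2,*}(\mathcal{K}\otimes p_1^*(-))$, where $p_1$ and $p_2$ are the projections. The right adjoint of $f_*$ is written~$f^!$.

\subsection{Hilbert squares}
\label{subsection:hilbert-squares}
We use the classical description of $\hilbtwo$, see e.g.\ \cite[\S\S7.2--7.3]{FGA}. Consider the diagram
\begin{equation}
  \begin{tikzcd}
    E \arrow[r, hook] \arrow[d] & Z=\Bl_\Delta(X\times X) \arrow[r, "q"] \arrow[d, "{\pi=(a,b)}"] & \hilbtwo \\
    X \arrow[r, hook, "\Delta"] & X\times X
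  \end{tikzcd}
\end{equation}
in which $E$ is the exceptional divisor and $q$ is the quotient by the involution exchanging $a$ and~$b$. The morphism $\iota=(a,q)\colon Z\to X\times\hilbtwo$ identifies $Z$ with the universal subscheme, so that we have an exact sequence
\begin{equation}
  \label{equation:universal}
  0\to\cI\to\cO_{X\times\hilbtwo}\to\iota_*\cO_Z\to 0.
\end{equation}
The morphism $q$ is a double cover of smooth varieties with ramification divisor~$E$. Hence $\omega_q\cong\cO_Z(E)$, and $q^!\cong q^*(-)\otimes\cO_Z(E)$.

\begin{lemma}
  \label{lemma:blowup}
  We have $\pi_*\cO_Z(E)\cong\cO_{X\times X}$ and $a_*\cO_Z\cong\cO_X$. The functor $a^*$ is fully faithful, and $\cO_Z$ and $\cO_{\hilbtwo}$ are exceptional.
\end{lemma}

\begin{proof}
  As for any smooth blowup, $\pi_*\cO_Z\cong\cO_{X\times X}$. The cokernel of $\cO_Z\to\cO_Z(E)$ restricts to $\cO(-1)$ on the fibres $\mathbb{P}^{d-1}$ of $E\to X$, so it is killed by $\pi_*$ because $d\geq 2$. Next, $a_*\cO_Z\cong\cO_X\otimes\HH^\bullet(X,\cO_X)=\cO_X$. Thus $\cO_Z$ is exceptional, and $a^*$ is fully faithful by the projection formula. Finally, the trace makes $\cO_{\hilbtwo}$ a direct summand of~$q_*\cO_Z$.
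\end{proof}

\subsection{Hochschild cohomology}
\label{subsection:hochschild}
The following is needed only in Section~\ref{section:relative-ext}. Put $\cP=\Delta^!\cO_\Delta\cong\Delta^*\cO_\Delta\otimes\omega_X^{-1}[-d]$, so that
\begin{equation}
  \HHHH^\bullet(X)=\Ext^\bullet_{X\times X}(\cO_\Delta,\cO_\Delta)\cong\HH^\bullet(X,\cP).
\end{equation}
The Hochschild--Kostant--Rosenberg theorem \cite[theorem~4.1]{Caldararu} states that $\Delta^*\cO_\Delta\cong\bigoplus_j\Omega_X^j[j]$, or equivalently
\begin{equation}
  \label{equation:hkr}
  \cP\cong\bigoplus_{j=0}^d\exterior{j}\tangent_X[-j].
\end{equation}

\section{Fully faithfulness}
\label{section:fully-faithful}
Write $F=\Phi_{\cI}$ and $K=\Phi_{\cI_\Delta}$ for the universal ideal functors for two points and for one point. We need one vanishing statement and one exact sequence.

\begin{lemma}
  \label{lemma:acyclic}
  Let $Y$ be a smooth projective variety with $\cO_Y$ exceptional, and let $W\subset X\times Y$ be a closed subscheme for which $\cO_X\to p_{1,*}\cO_W$ is an isomorphism. Then $\HH^\bullet(Y,\Phi_{\cI_W}B)=0$ for all $B\in\Db(X)$. In particular
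  \begin{equation}
    \HH^\bullet(X,KB)=0\qquad\text{and}\qquad\HH^\bullet(\hilbtwo,FB)=0.
  \end{equation}
\end{lemma}

\begin{proof}
  In $\cO_X\to p_{1,*}\cO_{X\times Y}\to p_{1,*}\cO_W$ the first arrow and the composite are isomorphisms. So $p_{1,*}\cI_W=0$, and $\HH^\bullet(Y,\Phi_{\cI_W}B)\cong\HH^\bullet(X,B\otimes p_{1,*}\cI_W)=0$. The hypotheses hold for the diagonal, and by Lemma~\ref{lemma:blowup} they hold for~$Z$.
\end{proof}

Let $\gamma=(a,\id)\colon Z\to X\times Z$ be the graph of~$a$.

\begin{lemma}
  \label{lemma:sequence}
  There is an exact sequence of sheaves on $X\times Z$
  \begin{equation}
    \label{equation:key}
    0\to(\id\times q)^*\cI\to(\id\times b)^*\cI_\Delta\to\gamma_*\cO_Z(-E)\to 0.
  \end{equation}
\end{lemma}

\begin{proof}
  The pullback of the ideal of a flat family is the ideal of the pulled back family, so the middle term is the ideal of the graph $\Gamma_b$ of~$b$. As $(\id\times b)\circ\gamma=\pi$, restriction along $\gamma$ maps it onto $\cI_\Delta\cdot\cO_Z=\cO_Z(-E)$. Let $\mathcal{J}$ be the kernel. Then $\cO_{X\times Z}/\mathcal{J}$ is an extension of $\cO_{\Gamma_b}$ by $\gamma_*\cO_Z(-E)$, and is therefore finite and flat of degree~2 over~$Z$. Its classifying morphism $Z\to\hilbtwo$ sends $z\notin E$ to $\{a(z),b(z)\}$, so it equals~$q$. Hence $\mathcal{J}=(\id\times q)^*\cI$.
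\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
  Let $A,B\in\Db(X)$. We read \eqref{equation:universal} and \eqref{equation:key} as sequences of Fourier--Mukai kernels, and twist the latter by $\cO_Z(E)$. By base change this gives distinguished triangles
  \begin{gather}
    FA\to\HH^\bullet(X,A)\otimes\cO_{\hilbtwo}\to q_*a^*A\to FA[1], \label{equation:triangle-A} \\
    q^!FB\to(b^*KB)(E)\to a^*B\to q^!FB[1], \label{equation:triangle-B}
  \end{gather}
  natural in $A$ and~$B$. By Lemmas~\ref{lemma:blowup} and~\ref{lemma:acyclic}, the projection formula and the K\"unneth formula,
  \begin{gather}
    \Hom^\bullet(\cO_{\hilbtwo},FB)=0, \label{equation:vanishing-A} \\
    \Hom^\bullet\bigl(a^*A,(b^*KB)(E)\bigr)\cong\HH^\bullet(X\times X,A^\vee\boxtimes KB)=0. \label{equation:vanishing-B}
  \end{gather}
  We obtain natural isomorphisms
  \begin{equation}
    \label{equation:chain}
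    \begin{aligned}
      \Hom(A,B)
      &\cong\Hom(a^*A,a^*B) && \text{by Lemma~\ref{lemma:blowup}} \\
      &\cong\Hom(a^*A,q^!FB[1]) && \text{by \eqref{equation:triangle-B} and \eqref{equation:vanishing-B}} \\
      &\cong\Hom(q_*a^*A,FB[1]) && \text{by adjunction} \\
      &\cong\Hom(FA,FB) && \text{by \eqref{equation:triangle-A} and \eqref{equation:vanishing-A}.}
    \end{aligned}
  \end{equation}

  It is a standard formal fact that any natural bijection $\theta\colon\Hom(A,B)\to\Hom(FA,FB)$ forces $F$ to be fully faithful. Indeed, put $v=\theta(\id_A)$ and $u=\theta^{-1}(\id_{FA})$. Naturality in the two variables gives $F(u)\circ v=\theta(u)=v\circ F(u)$, so $v$ is invertible. Therefore $f\mapsto F(f)=\theta(f)\circ v^{-1}$ is bijective.
\end{proof}

\begin{remark}
  Lemma~\ref{lemma:blowup} and the vanishing \eqref{equation:vanishing-A} are the easy steps of the proof in \cite{BFR}, and we have kept them (see lemma~1 and proposition~9 there). The bulk of that proof concerns the right adjoint $R''$ of $F''=q_*a^*$. It consists of a formula for convolution with the kernel of $R''$, the computation of $R''F'$, the computation and splitting of $R''F''$, and the identification of the morphism $R''F'\to R''F''$ \cite[lemma~5 to proposition~8]{BFR}. These four steps are replaced here by Lemma~\ref{lemma:sequence} and the line \eqref{equation:vanishing-B}.

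  The counterpart of \eqref{equation:key} for structure sheaves does occur in \cite{BFR}, in the computation of $R''F''$. The advantage of the sequence of ideals is that its middle term is again a universal ideal, to which the easy vanishing applies a second time. Compared with the route through $[X^2/\mathfrak{S}_2]$, we need no equivariant categories, and no comparison of $\Phi_{\cI}$ with an equivariant functor.
\end{remark}

\section{The relative local-to-global Ext spectral sequence}
\label{section:relative-ext}
For a bounded complex $M$, the spectral sequence $\HH^i(\cH^j(M))\Rightarrow\HH^{i+j}(M)$ filters its abutment by the images $\mathrm{F}_j$ of the maps $\HH^\bullet(\tau_{\leq j}M)\to\HH^\bullet(M)$. It degenerates at $\mathrm{E}_2$ if all these maps are injective. The spectral sequence \eqref{equation:spectral-sequence} is the one for $M=p_*\RsheafHom(\cI,\cI)$, whose cohomology sheaves are by definition the $\sheafExt_p^j(\cI,\cI)$.

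Let $\cN$ be the normal bundle of~$\iota$. The following statement contains Theorem~\ref{theorem:B}; compare \cite[theorem~13]{BFR}.

\begin{theorem}
  \label{theorem:spectral-sequence}
  The sheaf $\sheafExt_p^j(\cI,\cI)$ is $\cO_{\hilbtwo}$ for $j=0$, is $q_*\exterior{j}\cN$ for $1\leq j\leq d-1$, and vanishes otherwise. The spectral sequence \eqref{equation:spectral-sequence} degenerates at~$\mathrm{E}_2$. There are isomorphisms $\Ext^n(\cI,\cI)\cong\HHHH^n(X)$ under which
  \begin{equation}
    \mathrm{F}_j=\bigoplus_{l\leq j}\HH^{n-l}(X,\exterior{l}\tangent_X)\quad\text{for $j\leq d-2$},\qquad\mathrm{F}_{d-1}=\HHHH^n(X).
  \end{equation}
  Consequently
  \begin{equation}
    \label{equation:rows}
    \mathrm{E}_2^{i,j}\cong
    \begin{cases}
      \HH^i(X,\exterior{j}\tangent_X) & 0\leq j\leq d-2, \\
      \HH^i(X,\exterior{d-1}\tangent_X)\oplus\HH^{i-1}(X,\omega_X^{-1}) & j=d-1.
    \end{cases}
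  \end{equation}
\end{theorem}

We first move the spectral sequence to $Z$, and then use \eqref{equation:key} to compare it with that of~$a^*\cP$.

\subsection{The relative Ext sheaves}
Put $\cG=\iota^!\cI[1]$, so that $\iota_*\cG\cong\RsheafHom(\iota_*\cO_Z,\cI)[1]$. The next lemma is a condensed form of the computation in \cite[\S4.1]{BFR}.

\begin{lemma}
  \label{lemma:relative-ext}
  We have $\cH^j(\cG)\cong\exterior{j}\cN$ for $0\leq j\leq d-1$, and $\cH^j(\cG)=0$ otherwise. The sheaves $\sheafExt_p^j(\cI,\cI)$ are as in Theorem~\ref{theorem:spectral-sequence}, and \eqref{equation:spectral-sequence} is isomorphic, together with its filtered abutment, to the spectral sequence of~$\cG$.
\end{lemma}

\begin{proof}
  Local Koszul resolutions show that $\sheafExt^j(\iota_*\cO_Z,\iota_*\cO_Z)\cong\iota_*\exterior{j}\cN$ \cite[proposition~11.8]{Huybrechts}. They also show that $\sheafExt^j(\iota_*\cO_Z,\cO)$ vanishes for $j\neq d$, and maps isomorphically to $\sheafExt^j(\iota_*\cO_Z,\iota_*\cO_Z)$ for $j=d$. Applying $\RsheafHom(\iota_*\cO_Z,-)$ to \eqref{equation:universal} now gives the first claim.

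  Applying $p_*\RsheafHom(-,\cI)$ to \eqref{equation:universal} gives a triangle
  \begin{equation}
    p_*\RsheafHom(\cI,\cI)\to q_*\cG\to p_*\cI[1]\xrightarrow{+1}.
  \end{equation}
  As $\cO_X$ is exceptional, the third term is the sheaf $q_*\cO_Z/\cO_{\hilbtwo}$. By construction, $\iota_*\cO_Z\cong\cH^0(\iota_*\cG)\to\iota_*\cG\to\cI[1]$ is the connecting morphism of \eqref{equation:universal} up to sign, so on $\cH^0$ the second arrow of the triangle is the quotient map up to sign. Hence the first arrow is the inclusion $\cO_{\hilbtwo}\subset q_*\cO_Z$ on $\cH^0$, and an isomorphism on every other~$\cH^j$. This inclusion is an isomorphism on cohomology by Lemma~\ref{lemma:blowup}, so the first arrow induces an isomorphism of $\mathrm{E}_2$-pages. Since $q$ is finite, $q_*\cG$ and $\cG$ have the same spectral sequence.
\end{proof}

\subsection{Degeneration}
We use two standard facts. First, for $m\geq 1$ the sheaf $\cH^{-m}(\pi^*\cO_\Delta)$ is the bundle $\Omega^m_{E/X}(m)$ on~$E$, where $\cO_E(1)=\cO_E(-E)$ \cite[proposition~11.12]{Huybrechts}. Second, Bott's formula gives $\HH^\bullet(\mathbb{P}^{d-1},\Omega^m(m-1))=0$ for $m\geq 2$.

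\begin{lemma}
  \label{lemma:comparison}
  There is a morphism $a^*\cP\to\cG$ which induces isomorphisms on $\HH^\bullet(Z,-)$, and on $\HH^\bullet(Z,\tau_{\leq j}(-))$ for every $j\leq d-2$.
\end{lemma}

\begin{proof}
  Apply $\gamma^*$ to \eqref{equation:key}. The first two terms become $\iota^*\cI$ and $\pi^*\cI_\Delta$. The third becomes $(a^*\Delta^*\cO_\Delta)(-E)$, because $\gamma_*\cO_Z\cong(\id\times a)^*\cO_\Delta$ and $(\id\times a)\circ\gamma=\Delta\circ a$. Tensoring with $\iota^!\cO\cong(a^*\omega_X^{-1})(E)[-d]$ and rotating, we get a triangle
  \begin{equation}
    a^*\cP\to\cG\to\cC\xrightarrow{+1},\qquad\cC=\pi^*(\cI_\Delta\otimes p_1^*\omega_X^{-1})(E)[1-d].
  \end{equation}
  By Lemmas~\ref{lemma:blowup} and~\ref{lemma:acyclic} we have $\HH^\bullet(Z,\cC)\cong\HH^\bullet(X,K(\omega_X^{-1}))[1-d]=0$, which is the first claim.

  Let $j\leq d-2$ and put $m=d-j\geq 2$. Then $\cH^{1-m}(\pi^*\cI_\Delta)\cong\cH^{-m}(\pi^*\cO_\Delta)$. So $\cH^j(\cC)$ is a bundle on $E$ restricting to $\Omega^m(m-1)$ on the fibres over~$X$, and it has no cohomology. It is also a torsion sheaf on $Z$, so it has no nonzero map to the locally free sheaf $\cH^{j+1}(a^*\cP)$. For $j\leq d-2$ we therefore have exact sequences
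  \begin{equation}
    0\to\cH^j(a^*\cP)\to\cH^j(\cG)\to\cH^j(\cC)\to 0
  \end{equation}
  whose first arrow is an isomorphism on cohomology. The second claim follows by induction on~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:spectral-sequence}]
  By Lemma~\ref{lemma:relative-ext} it remains to describe the maps $\HH^n(Z,\tau_{\leq j}\cG)\to\HH^n(Z,\cG)$, and these are isomorphisms for $j\geq d-1$. For $j\leq d-2$, Lemma~\ref{lemma:comparison} lets us replace $\cG$ by $a^*\cP$. By \eqref{equation:hkr} and $a_*\cO_Z\cong\cO_X$, the map is then the inclusion of the summand $\bigoplus_{l\leq j}\HH^{n-l}(X,\exterior{l}\tangent_X)$ in $\HHHH^n(X)$. This gives the degeneration and the filtration, and \eqref{equation:rows} lists the graded pieces.
\end{proof}

\section{Deformations of Hilbert squares}
\label{section:deformations}

\begin{proof}[Proof of Theorem~\ref{theorem:C}]
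  By the universal property of the Hilbert scheme, a vector field on an open subset $U\subset\hilbtwo$ is the same as a first-order deformation of $q^{-1}(U)$ inside $X\times U$. This is the standard isomorphism $\tangent_{\hilbtwo}\cong q_*\cN$. So $\HH^i(\hilbtwo,\tangent_{\hilbtwo})\cong\mathrm{E}_2^{i,1}$, which is $\HH^i(X,\tangent_X)$ by \eqref{equation:rows} when $d\geq 3$.
\end{proof}

\begin{remark}
  For $d=2$ the same row of \eqref{equation:rows} gives $\HH^1(\hilbtwo,\tangent_{\hilbtwo})\cong\HH^1(X,\tangent_X)\oplus\HH^0(X,\omega_X^{-1})$. The second summand is the contribution of Poisson structures described by Hitchin \cite[theorem~9]{Hitchin}; see \cite[\S5.1]{BFR} for its interpretation.
\end{remark}

\section{Hilbert cubes}
\label{section:cubes}
The Hilbert cube $\hilbthree$ is smooth and irreducible of dimension $3d$ \cite[\S7.2]{FGA}. Let $Z_3\subset X\times\hilbthree$ be the universal subscheme and $\cI_3$ its ideal. In this section we reuse the letters $\pi,a,b,E,\gamma,q$ one level up. Thus
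\begin{equation}
  \pi=(a,b)\colon Y=\Bl_Z(X\times\hilbtwo)\to X\times\hilbtwo
\end{equation}
is a blowup in a smooth centre of codimension~$d$, with exceptional divisor $E$, and $\gamma$ is the graph of~$a$. As in Lemma~\ref{lemma:sequence}, the kernel of the surjection $(\id\times b)^*\cI\to\gamma_*\cO_Y(-E)$ is the ideal of a flat family, now of length~3. Writing $q\colon Y\to\hilbthree$ for its classifying morphism, we have an exact sequence
\begin{equation}
  \label{equation:key-3}
  0\to(\id\times q)^*\cI_3\to(\id\times b)^*\cI\to\gamma_*\cO_Y(-E)\to 0.
\end{equation}
The one new feature is that $\psi=(a,q)\colon Y\to X\times\hilbthree$ is not an embedding. We describe it as Ellingsrud--Str{\o}mme \cite{ES} do for surfaces; see also \cite[\S2.1]{Addington}.

\begin{lemma}
  \label{lemma:cubes}
  We have $\omega_q\cong\cO_Y(E)$ and $\psi_*\cO_Y\cong\cO_{Z_3}$.
\end{lemma}

\begin{proof}
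  Let $\omega$ be the relative dualising sheaf of the finite flat morphism $Z_3\to\hilbthree$, i.e.\ the $\cO_{\hilbthree}$-linear dual of~$\cO_{Z_3}$. As $Z$ is a local complete intersection, $Y$ is the scheme $\mathbb{P}(\cI)$ of invertible quotients of~$\cI$. So a $T$-point of $Y$ consists of a morphism $x\colon T\to X$, a flat family $\xi$ of length~2, and a quotient $\mathcal{L}$ of $\cI_\xi$ which is a line bundle on the graph of~$x$. Writing $\mathcal{L}=\cI_\xi/\cI_\eta$, this is the same as giving $x$, a flat family $\eta$ of length~3, and an ideal $\mathcal{L}\subset\cO_\eta$ which is a line bundle on the graph of $x$ and has $T$-flat quotient. Dualising over $T$ turns this ideal into an invertible quotient $\mathcal{L}^{-1}$ of the ordinary pullback of $\omega$ along $(x,\eta)$. Hence $\psi$ is the projection $\mathbb{P}(\omega)\to Z_3$, with tautological quotient~$\cO_Y(E)$.

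  The fibre of $\omega$ at a closed point $(x,\eta)$ is dual to the socle of $\cO_{\eta,x}$. This algebra is either $k[s]/(s^m)$ with $m\leq 3$, whose socle has dimension~1, or $k[s,t]/(s,t)^2$, whose socle has dimension~2. The points of the second kind form a closed subset $\Sigma\subset Z_3$. They correspond to planes in the tangent spaces of $X$, so $\dim\Sigma=d+2(d-2)=3d-4$ and $\dim\psi^{-1}(\Sigma)=3d-3$. Away from $\Sigma$ the sheaf $\omega$ is invertible and $Y\to Z_3$ is an isomorphism. So $\omega_q$ and $\cO_Y(E)$ agree outside a subset of codimension~3 of the smooth variety $Y$, and hence everywhere.

  Being finite and flat over $\hilbthree$, the scheme $Z_3$ is Cohen--Macaulay of pure dimension~$3d$. It is smooth away from $\Sigma$, hence normal, and so $\cH^0(\psi_*\cO_Y)=\cO_{Z_3}$. Finally, $\omega$ is locally generated by two elements, so over a small affine open $U\subset Z_3$ we can embed $Y$ as a closed subscheme of $\mathbb{P}^1\times U$. Coherent sheaves on $\mathbb{P}^1\times U$ have no cohomology above degree~1, so $\HH^1(\psi^{-1}(U),\cO_Y)$ is a quotient of $\HH^1(\mathbb{P}^1\times U,\cO)=0$. Thus all higher direct images of $\cO_Y$ vanish.
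\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:D}]
  Put $F_3=\Phi_{\cI_3}$. As in Lemma~\ref{lemma:blowup} we have $\pi_*\cO_Y(E)\cong\cO_{X\times\hilbtwo}$, and $a_*\cO_Y\cong\cO_X$ because $\cO_{\hilbtwo}$ is exceptional. Lemma~\ref{lemma:cubes} then gives
  \begin{equation}
    q^!\cong q^*(-)\otimes\cO_Y(E),\qquad\Phi_{\cO_{Z_3}}\cong q_*a^*,\qquad p_{1,*}\cO_{Z_3}\cong\cO_X.
  \end{equation}
  In particular $\HH^\bullet(Z_3,\cO_{Z_3})=k$, and the trace of $Z_3\to\hilbthree$ shows that $\cO_{\hilbthree}$ is exceptional. By Lemma~\ref{lemma:acyclic}, neither $F_3B$ nor $FB$ has any cohomology. Using \eqref{equation:key-3} in place of \eqref{equation:key}, the formulas \eqref{equation:triangle-A}--\eqref{equation:chain} therefore hold with $(F,K)$ replaced by $(F_3,F)$, with $\hilbtwo$ replaced by $\hilbthree$, and with $X\times X$ replaced by $X\times\hilbtwo$. We conclude as in the proof of Theorem~\ref{theorem:A}.
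\end{proof}

\end{document}
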